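\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate,hyperref}
\newtheorem{Th}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}
\def\rr{\mathbb{R}}
\def\cc{\mathbb{C}}
\def\hh{\mathbb{H}}
\def\kk{\mathbb{K}}
\def\EE{\mathbb{E}}
\def\CC{\mathcal{C}}
\def\cA{\mathcal{A}}
\def\cR{\mathcal{R}}
\def\eps{\varepsilon}
\def\dx{\,\mathrm{d}x}
\def\loc{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A universal Hardy inequality for magnetic $p$-Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $1<p<2$ we prove that every magnetic potential $A$ can be put in a gauge in which $|A|^p$ is a Hardy weight for the magnetic $p$-Laplacian. The constant is independent of the field, the domain and the dimension, and it is asymptotically sharp as $p\to2$. In this gauge the magnetic energy is equivalent to that of $-\Delta_p+|A|^p$. The statement is false for $p\geq2$. With gauges of several components we show, for every $p>1$, that the magnetic improvements of a sharp Hardy inequality coincide up to constants with those produced by a single electric potential. Matrix-valued potentials are also treated.
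\end{abstract}

\maketitle

\section{Introduction}

For $1<p<d$, Hardy's inequality reads
\begin{equation}\label{Hardy}
\int_{\rr^d}|\nabla u|^p\dx\geq\mu_{p,d}\int_{\rr^d}\frac{|u|^p}{|x|^p}\dx,
\qquad \mu_{p,d}:=\Big(\frac{d-p}{p}\Big)^p .
\end{equation}
No positive weight can be added on the right, but this changes when a magnetic field is present. Our purpose is to describe the whole of the magnetic improvement, for an arbitrary field, up to constants depending only on $p$.

\subsection*{The free $p$-Laplacian}
Throughout, $\Omega\subset\rr^d$ is a domain, $d\geq2$ and $1<p<\infty$. For a Euclidean space $E$ we denote by $\CC(\Omega;E)$ the bounded, compactly supported functions in $W^{1,p}(\Omega;E)$, and we put $\CC:=\CC(\Omega;\cc)$. The symbol $\asymp$ stands for two-sided bounds with constants depending only on $p$.

\begin{Def}
A measurable $\rho\geq0$ is a \emph{Hardy weight} for a functional $Q$ if there is $c>0$ such that $Q[u]\geq c\int_\Omega\rho|u|^p\dx$ for all $u\in\CC$.
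\end{Def}

Without a magnetic field, Hardy weights are governed by positive solutions. If $V\in L^\infty_\loc(\Omega;\rr)$ and $\int_\Omega(|\nabla u|^p+V|u|^p)\dx\geq0$ on $C_c^\infty(\Omega)$, then by \cite[Thm.~2.3]{PT} there is a weak solution of
\begin{equation}\label{possol}
-\Delta_p\varphi+V\varphi^{p-1}=0,\qquad 0<\varphi\in C^1(\Omega).
\end{equation}
For \eqref{Hardy} one takes $\Omega=\rr^d\setminus\{0\}$ and $\varphi=|x|^{(p-d)/p}$. Positive solutions also serve to construct optimal weights \cite{DP}.

\subsection*{The magnetic $p$-Laplacian}
Let $A\in L^p_\loc(\Omega;\rr^d)$ be a magnetic potential, with field $B=dA$. We write
$$
\nabla_Au:=\nabla u+iAu,\qquad Q_{A,V}[u]:=\int_\Omega\big(|\nabla_Au|^p+V|u|^p\big)\dx,
$$
also for $\cc^k$-valued $u$, all norms being Euclidean. The form of the magnetic $p$-Laplacian is $h_{A,p}:=Q_{A,0}$. Its domain $\mathcal D(h_{A,p})$ is the closure of $C_c^\infty(\Omega)$ in the norm $\|\nabla_Au\|_p+\|u\|_p$. By mollification it contains $\CC$, and by Fatou's lemma Hardy inequalities for $h_{A,p}$ extend from $C_c^\infty(\Omega)$ to the whole domain.

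\begin{Def}
A \emph{gauge} is a function $g\in W^{1,p}_\loc(\Omega;\cc)$ with $|g|=1$. We put $A^g:=A-i\bar g\nabla g$, so that $\nabla_A(gu)=g\nabla_{A^g}u$ and $|A^g|=|\nabla_Ag|$.
\end{Def}

Multiplication by $g$ preserves $\CC$, so $A$ and $A^g$ define equivalent forms. For $p<2$ a gauge may have vortices, as $x/|x|$ does in the plane. They add flux tubes of integer flux, which the form does not detect.

Magnetic Hardy inequalities were discovered by Laptev and Weidl \cite{LW}; for $p=2$ see also \cite{BLS,CK,EP,KR}. Their study for $p\neq2$ was begun by Cazacu, Krej\v{c}i\v{r}\'{\i}k, Lam and Laptev \cite{CKLL}. They showed that a smooth field $B\neq0$ creates a Hardy weight if $p\geq d$ and a remainder in \eqref{Hardy} if $2\leq p<d$, and that a non-integer Aharonov--Bohm flux increases $\mu_{p,2}$ if $p<2$. Remainders for $p<2$ were found in \cite{CT}, and explicit Aharonov--Bohm constants in \cite{Su}. For general fields these $L^p$ results use a weight chosen in advance, with a constant that depends on $B$. For $p=2$, weights adapted to the field are known under reverse H\"older and gradient conditions on $B$ \cite{Sh}. We impose no condition on the field.

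\subsection*{Main results}

In a suitable gauge the potential itself is a Hardy weight.

\begin{Th}\label{th1}
There is an absolute constant $C$ such that the following holds for $1<p<2$, with $K_p:=\frac{p}{2-p}+C$.
\begin{enumerate}[(i)]
\item For every $d$, every $\Omega\subset\rr^d$ and every $A\in L^p_\loc(\Omega;\rr^d)$ there is a gauge $g$ such that
\begin{equation}\label{main}
\int_\Omega|\nabla_Au|^p\dx\geq K_p^{-p}\int_\Omega|A^g|^p|u|^p\dx,\qquad\forall u\in\mathcal D(h_{A,p}).
\end{equation}
If $A\in L^p(\Omega)$, every gauge minimising $\|A^g\|_p$ has this property.
\item If $\Omega=\rr^2$ and $A=\frac12(-x_2,x_1)$, there is no gauge for which \eqref{main} holds with a constant larger than $\mu_{p,2}=\big(\frac{2-p}{p}\big)^p$.
\end{enumerate}
\end{Th}

Thus the best constant valid for all fields in all dimensions is $\mu_{p,2}\,(1+O(2-p))$ as $p\to2$. The weight in \eqref{main} accounts for the entire effect of the field, in the following sense.

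\begin{cor}\label{cor1}
For the gauge of Theorem~\ref{th1}(i),
\begin{equation}\label{split}
\frac{\|\nabla u\|_p+\|A^gu\|_p}{2K_p+1}\leq\|\nabla_A(gu)\|_p\leq\|\nabla u\|_p+\|A^gu\|_p,\qquad\forall u\in\CC,
\end{equation}
and $\mathcal D(h_{A,p})=\{gu:\ u\in W_0^{1,p}(\Omega),\ |A^g|u\in L^p(\Omega)\}$.
\end{cor}

For $p<2$, then, every magnetic Sobolev space is an ordinary Sobolev space with a potential. The forms $h_{A,p}$ and $Q_{0,|A^g|^p}$ have the same Hardy weights, the same continuous and compact embeddings into weighted Lebesgue spaces, and comparable min--max eigenvalues of every index.

The weight depends on fluxes as one expects from \cite{LW}. If $A$ is smooth on $\rr^2$, the circulations of $A^g$ and $A$ differ by a multiple of $2\pi$ on almost every circle about any given centre. The mean of $|A^g|$ over such a circle, of radius $r$ and enclosed flux $2\pi\beta$, is therefore at least $\dist(\beta,\mathbb Z)/r$.

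The closest earlier work we know is by Kondratiev, Maz'ya and Shubin \cite{KMS}. For $p=2$ they optimise the gauge separately on each cube, after removing a set of small capacity, and obtain criteria for discreteness of the spectrum and for strict positivity. Here one global gauge serves all test functions at once. A splitting of the form domain for certain planar fields with a radial singularity is proved in \cite{KR}.

The restriction $p<2$ cannot be removed, by the case $k=1$ of the next statement.

\begin{prop}\label{obstr}
Let $k\geq1$, $p\geq2k$ and $d\geq2k$. Let $A$ be a linear potential on $\rr^d$ with $B=\sum_{j=1}^k dx_{2j-1}\wedge dx_{2j}$. There is no $g\in W^{1,p}_\loc(\rr^d;\cc^k)$ with $|g|=1$ such that $|\nabla_Ag|^p$ is a Hardy weight for $h_{A,p}$.
\end{prop}

With enough components the obstruction disappears, and one may also subtract a critical potential.

\begin{Th}\label{th2}
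Let $1<p<\infty$, $A\in L^p_\loc(\Omega;\rr^d)$ and $V\in L^\infty_\loc(\Omega;\rr)$. Assume $Q_{0,V}\geq0$, let $\varphi$ solve \eqref{possol} and put $b:=|\nabla\varphi|/\varphi$. Let $k$ be the least integer with $2k>\max\{p,2\}$. There is $g\in W^{1,p}_\loc(\Omega;\cc^k)$ with $|g|=1$ such that
\begin{equation}\label{W}
W:=\big(b^2+|\nabla_Ag|^2\big)^{p/2}-b^p
\end{equation}
satisfies
\begin{equation}\label{equiv}
Q_{A,V}[u]\asymp Q_{0,V+W}[\bar gu],\qquad Q_{A,V}[gu]\asymp Q_{0,V+W}[u],\qquad\forall u\in\CC.
\end{equation}
Moreover, for every measurable $\rho\geq0$ and every $1\leq r<\infty$, the best constants in
$$
Q_{A,V}[u]\geq c\Big(\int_\Omega\rho|u|^r\dx\Big)^{p/r}
\quad\text{and}\quad
Q_{0,V+W}[u]\geq c'\Big(\int_\Omega\rho|u|^r\dx\Big)^{p/r},\qquad u\in\CC,
$$
satisfy $c\asymp c'$. In particular, $W$ is a Hardy weight for $Q_{A,V}$, and $Q_{A,V}$ and $Q_{0,V+W}$ have the same Hardy weights.
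\end{Th}

The coefficient of $V$ is unchanged in \eqref{equiv}, so the theorem applies to inequalities with sharp constants. The choices $V=0$ and $V=-\mu_{p,d}|x|^{-p}$ reduce the determination of all admissible weights in \cite[Thms.~1.1 and~1.3]{CKLL} to a problem without magnetic field. Sharp inequalities with several poles, or with the distance to the boundary, are covered as well. If $A$ is smooth and $W=0$, then $\nabla g=-iAg$, which forces $B=0$. Hence every smooth $B\neq0$ produces a non-zero Hardy weight, whatever $p$, $V$ and $\Omega$ are. For $p\geq2$ the number $k$ cannot be lowered in general, by Proposition~\ref{obstr}.

The splitting \eqref{split} extends to non-abelian fields. Let $\kk$ be $\cc$ or the quaternions $\hh$, with matrices acting on $\kk^n$ from the left.

\begin{Th}\label{th3}
Let $1<p<\dim_\rr\kk$ and $D:=\nabla+\cA$, where $\cA_1,\dots,\cA_d\in L^p_\loc(\Omega)$ are skew-Hermitian $n\times n$ matrices over $\kk$. There is a unitary matrix function $g\in W^{1,p}_\loc(\Omega)$, with columns $g_1,\dots,g_n$, such that
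$$
\|D(gu)\|_p\leq\|\nabla u\|_p+\sum_{j=1}^n\big\||Dg_j|\,u_j\big\|_p\leq C(p,n)\,\|D(gu)\|_p,\qquad\forall u\in\CC(\Omega;\kk^n).
$$
\end{Th}

So the energy decouples into $n$ energies with scalar potentials. Unlike in the gauge fixing of Uhlenbeck \cite{U}, no bound on the curvature is assumed. Both ranges, $p<2$ and $p<4$, are optimal by Proposition~\ref{obstr}. The second contains the linear case, where we obtain numerical constants for the Dirichlet realisations.

\begin{Th}\label{th4}
For every $A\in L^2_\loc(\Omega;\rr^d)$ there are $g\in W^{1,2}_\loc(\Omega;SU(2))$ and a scalar function $0\leq W\in L^1_\loc(\Omega)$ such that, as forms on $L^2(\Omega;\cc^2)$,
$$
\tfrac1{25}(-\Delta+W)\leq g^*\begin{pmatrix}-\Delta_A&0\\0&-\Delta_{-A}\end{pmatrix}g\leq2(-\Delta+W).
$$
All min--max values satisfy $\frac1{25}\lambda_j(-\Delta+W)\leq\lambda_j(-\Delta_A)\leq2\lambda_j(-\Delta+W)$.
\end{Th}

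In every case $g$ is obtained by minimising an energy. The main step compares $g$ with a competitor that passes from $g$ to a random rotation of $u/|u|$ across a thin layer near a level set of $|u|$. The singularities created in this way are controlled by averaging, as in the projection method of Hardt, Kinderlehrer and Lin \cite{HKL,HL}. Integration over level sets appears in the magnetic Cheeger inequalities of \cite{LLPP}. The thinness of the layer allows us to absorb the energy of $g$ and to avoid any use of the geometry of $\Omega$.

\begin{Rem}[Open problems]
Our weights are defined variationally, and we give no closed formula for them in terms of $B$. We also do not know the best constant in \eqref{main} for fixed $p$. Is it exactly $\mu_{p,2}$ when $d=2$ and $p$ is close to $2$?
\end{Rem}

\subsection*{Structure of the paper}
Section~\ref{sec2} contains a Hardy inequality for minimising unit sections. In Section~\ref{sec3} we prove Theorem~\ref{th1}(i), its corollary and Theorems~\ref{th2}--\ref{th4}. Section~\ref{sec4} treats homogeneous fields and proves the two optimality statements, Proposition~\ref{obstr} and Theorem~\ref{th1}(ii).

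\section{Minimising sections}\label{sec2}

Let $E$ be a real Euclidean space and $D=\nabla+\cA$, where $\cA_1,\dots,\cA_d\in L^p_\loc(\Omega)$ are skew-symmetric endomorphisms of $E$. We assume that a compact group $G\subset O(E)$ commutes with all $\cA_j(x)$, and that the orbit of each unit vector is the unit sphere of an $m$-dimensional subspace. We need two cases:
\begin{itemize}
\item $E=\cc^k$, $D=\nabla_A$, $G=U(k)$ and $m=2k$;
\item $E=\kk^n$, $G$ the right multiplications by unit scalars, and $m=\dim_\rr\kk$.
\end{itemize}
Given continuous functions $\varphi>0$ and $b\geq0$ on $\Omega$, put
$$
f(s)=f(x,s):=\varphi(x)^p\big[(b(x)^2+s^2)^{p/2}-b(x)^p\big],\qquad s\geq0 .
$$
Let $q:=p$ if $b\equiv0$ and $q:=\max\{p,2\}$ otherwise. \emph{We assume $q<m$.} The function $f$ is convex and increasing, $f(0)=0$, and
\begin{equation}\label{fprop}
f(\lambda s)\leq\max\{\lambda,\lambda^q\}f(s),\qquad f(s_1+s_2)\leq2^q\big(f(s_1)+f(s_2)\big).
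\end{equation}
The first bound follows from convexity if $\lambda\leq1$, and is trivial if $b\equiv0$. Otherwise it follows for $p\leq2$ from the concavity of $f$ in $s^2$, and for $p\geq2$ from homogeneity in $(b,s)$ and monotonicity in $b$. The second bound follows from the first. For $u\in\CC(\Omega;E)$ we define the finite quantity
$$
\mathcal E_D[u]:=\int_{\{u\neq0\}}|u|^pf\Big(\frac{|Du|}{|u|}\Big)\dx .
$$

A \emph{section} on an open set $U\subset\Omega$ is a map $g\in W^{1,p}_\loc(U;E)$ with $|g|=1$. It is \emph{minimising} if $\int_Kf(|Dg|)\dx\leq\int_Kf(|Dg'|)\dx$ for every compact $K\subset U$ and every section $g'$ equal to $g$ outside $K$.

\subsection{Preliminary lemmas}

\begin{lema}\label{lemnorm}
Let $h\in W^{1,p}_\loc(U;E)$, with $h\neq0$ a.e.\ and $|Dh|/|h|\in L^p_\loc(U)$. Then $h/|h|$ is a section and $D(h/|h|)=P_{h^\perp}Dh/|h|$, where $P_{h^\perp}$ is the orthogonal projection onto $h^\perp$.
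\end{lema}

\begin{proof}
The gradients of $h(|h|^2+\delta)^{-1/2}$ are dominated by $|\nabla h|/|h|\leq|Dh|/|h|+|\cA|$. Let $\delta\to0$ and use $\cA_jh\perp h$.
\end{proof}

\begin{lema}\label{lemav}
Let $0<\sigma\leq1$. Let $r>0$ be a random variable with density $\sigma(1+r)^{-1-\sigma}$, and let $Z\in G$ be Haar distributed and independent of $r$. For unit vectors $e,e'\in E$, the ratio $L:=(1+r)/|e+rZe'|\geq1$ satisfies
$$
\EE L^q\leq M,\qquad\EE\frac{L^q}{1+r}\leq M\sigma,\qquad M:=\frac{C_m}{m-q},
$$
where $C_m$ depends only on $m$.
\end{lema}

\begin{proof}
If $r\notin[\frac12,2]$, then $L\leq3$. Since $\EE(1+r)^{-1}\leq\sigma$, this range contributes at most $3^m$ and $3^m\sigma$, respectively. The vector $y:=rZe'$ is rotationally invariant in an $m$-dimensional subspace $F$. On $\frac12\leq|y|\leq2$ its density is at most $\sigma$ times a constant depending on $m$, and $L\leq3/|y+P_Fe|$. Finally,
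$$
\int_{F\cap\{|y|\leq2\}}|y+P_Fe|^{-q}\,\mathrm dy\leq\frac{3^m|S^{m-1}|}{m-q}.\qedhere
$$
\end{proof}

We now construct the competitors. Let $g$ be a section on $U$, let $u\in\CC(U;E)$ and $0<\sigma\leq1$, and put $N:=p/\sigma>1$. On $\{u\neq0\}$ we write $\hat u:=u/|u|$ and $D\hat u:=P_{u^\perp}Du/|u|$, so that
\begin{equation}\label{polar}
|Du|^2=|\nabla|u||^2+|u|^2|D\hat u|^2 .
\end{equation}
For $t>0$ and $Z\in G$ set
$$
r:=\Big(\frac{|u|^N}{t^N}-1\Big)_+,\qquad h:=g+rZ\hat u,\qquad g_{t,Z}:=\frac{h}{|h|}.
$$
At a point $x$ with $u(x)\neq0$, let $\EE$ denote the mean over $Z\in G$ and over $t\in(0,|u(x)|)$ with density $pt^{p-1}/|u(x)|^p$. The event $r>R$ then has probability $(1+R)^{-\sigma}$. Thus $r$ has the law of Lemma~\ref{lemav}, whatever $x$ is.

\begin{lema}\label{lemcomp}
For almost every $(t,Z)$ the map $g_{t,Z}$ is a section and, with $L=(1+r)/|h|$,
\begin{equation}\label{point}
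|Dg_{t,Z}|\leq\frac{|Dh|}{|h|}\leq\frac{L}{1+r}|Dg|+NL\frac{|Du|}{|u|}\qquad\text{a.e.\ on }\{|u|>t\}.
\end{equation}
If $g$ is minimising, then
\begin{equation}\label{comp}
\int_U|u|^pf(|Dg|)\dx\leq\int_{\{u\neq0\}}|u|^p\,\EE f(|Dg_{t,Z}|)\dx .
\end{equation}
\end{lema}

\begin{proof}
The map $r\hat u$ is the product of $u$ and a Lipschitz function of $|u|$, so $h\in W^{1,p}_\loc$. Almost everywhere on $\{|u|\leq t\}$ we have $h=g$ and $Dh=Dg$. Since $Z$ commutes with $D$, on $\{|u|>t\}$ we have
$$
Dh=Dg+Z\Big(rD\hat u+N(1+r)\,\hat u\otimes\frac{\nabla|u|}{|u|}\Big).
$$
The two terms in the bracket are orthogonal, so \eqref{polar} gives the second inequality in \eqref{point}. By Fubini's theorem and Lemma~\ref{lemav}, for almost every $(t,Z)$ we have $h\neq0$ a.e., and
$$
\int_G\int_0^\infty\int_{\{|u|>t\}}\frac{|Dh|^p}{|h|^p}\dx\;pt^{p-1}\,\mathrm dt\,\mathrm dZ
\leq M\int_U\big(|u||Dg|+N|Du|\big)^p\dx<\infty .
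$$
Hence Lemma~\ref{lemnorm} applies for almost every $(t,Z)$. If $g$ is minimising, then
$$
\int_{\{|u|>t\}}f(|Dg|)\dx\leq\int_{\{|u|>t\}}f(|Dg_{t,Z}|)\dx .
$$
Integration against $pt^{p-1}\,\mathrm dt\,\mathrm dZ$ yields \eqref{comp}.
\end{proof}

\subsection{The Hardy inequality for sections}

\begin{prop}\label{key}
\begin{enumerate}[(i)]
\item Every minimising section $g$ on an open set $U\subset\Omega$ satisfies
\begin{equation}\label{keyineq}
\int_U f(|Dg|)\,|u|^p\dx\leq H\,\mathcal E_D[u],\qquad\forall u\in\CC(U;E),
\end{equation}
with $H=2^{q+1}M(2^{q+2}Mp)^q$.
\item Let $H$ be any constant for which {\rm(i)} holds. There is a section $g$ on $\Omega$ satisfying \eqref{keyineq} with $U=\Omega$ and the same $H$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) For $\lambda=L/(1+r)$ we have $\max\{\lambda,\lambda^q\}\leq L^q/(1+r)$. So \eqref{fprop}, \eqref{point} and Lemma~\ref{lemav} give
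$$
\EE f(|Dg_{t,Z}|)\leq2^qM\sigma\,f(|Dg|)+2^qMN^qf\Big(\frac{|Du|}{|u|}\Big).
$$
Choose $\sigma=2^{-q-2}/M$. The left-hand side of \eqref{comp} is finite, so it absorbs the first term, and \eqref{keyineq} follows.

(ii) Exhaust $\Omega$ by increasing open sets $U_j\Subset\Omega$. On $U_j$ the functions $1+f(x,s)$ and $1+s^p$ are comparable, and constant sections have finite energy $\int_{U_j}f(|Dg|)\dx$. As $|\nabla g|\leq|Dg|+|\cA|$, a minimising sequence for this energy has a subsequence converging weakly in $W^{1,p}(U_j)$ and a.e. Along it $Dg$ converges weakly in $L^p$. By convexity the limit $g_j$ is a minimiser.

Apply (i) to $g_j$ and $u=\chi e$, with $\chi\in C_c^\infty(\Omega)$, $e\in E$ a unit vector and $j$ large. This bounds $g_j$ in $W^{1,p}$ on each relatively compact open subset of $\Omega$. A diagonal subsequence converges, locally weakly and a.e., to a section $g$ on $\Omega$. For each fixed $u$, inequality \eqref{keyineq} passes to the limit by lower semicontinuity.
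\end{proof}

\section{The magnetic $p$-Laplacian}\label{sec3}

\subsection{Proof of Theorem \ref{th1}(i)}
Take $E=\cc$, $G=U(1)$, $D=\nabla_A$ and $f(s)=s^p$. Sections are gauges, $q=p<2=m$, and a minimiser of $\|A^g\|_p<\infty$ is a minimising section. By Proposition~\ref{key}(ii) it suffices to show, for a minimising $g$ on $U$ and $u\in\CC(U;\cc)$, that
\begin{equation}\label{goal}
a\leq\Big(\frac{p}{2-p}+C\Big)y,\qquad\text{where } a:=\|A^gu\|_p,\quad y:=\|\nabla_Au\|_p .
\end{equation}
The constant in Proposition~\ref{key}(i) is bounded for $1<p\leq p_0<2$. We may therefore assume that $\eps:=2-p$ is small. We use \eqref{comp} with $\sigma=2\eps$, so that $2N=p/\eps$.

\smallskip
\textit{Step 1. The competing potential.}
Write $D\hat u=iv\hat u$ with $v$ real, and put $\tau:=rZ\bar g\hat u$. Then $g_{t,Z}=g(1+\tau)/|1+\tau|$. On $\{|u|>t\}$,
$$
\nabla\tau=\tau\Big(i(v-A^g)+N\frac{1+r}{r}\frac{\nabla|u|}{|u|}\Big),
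$$
and consequently
\begin{equation}\label{newA}
A^{g_{t,Z}}=A^g+\im\frac{\nabla\tau}{1+\tau}=XA^g+(1-X)v+\frac p\eps\,Y\,\frac{\nabla|u|}{|u|},
\end{equation}
where
$$
X:=\re\frac1{1+\tau},\qquad Y:=\frac{1+|\tau|}{2|\tau|}\,\frac{\im\tau}{|1+\tau|^2}.
$$
Under $\EE$, the variable $\tau\in\cc$ has density $\frac{\eps}{\pi}|\tau|^{-1}(1+|\tau|)^{-1-2\eps}$.

\smallskip
\textit{Step 2. Two moments.} We claim that
\begin{equation}\label{moments}
\EE|X|^p=\tfrac12+O(\eps),\qquad\EE|Y|^p=\tfrac12+O(\eps).
\end{equation}
Where $|1+\tau|\geq\frac12$, we have $|1+\tau|\geq(1+r)/5$, so $X$ and $Y$ are $O(1/(1+r))$. This region contributes $O(\eps)$. In the remaining disc write $1+\tau=se^{i\theta}$. There $X=\cos\theta/s$ and $Y=(1+O(s))\sin\theta/s$, and the density is $\frac{\eps}{2\pi}(1+O(s+\eps))$. The contribution of the disc to $\EE|X|^p$ is
$$
\frac{\eps}{2\pi}\int_0^{1/2}\int_0^{2\pi}|\cos\theta|^p\big(1+O(s+\eps)\big)s^{\eps-1}\,\mathrm d\theta\,\mathrm ds=\tfrac12+O(\eps).
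$$
The same computation applies to $Y$.

\smallskip
\textit{Step 3. Conclusion.}
Put $\alpha:=(\EE|X|^p)^{1/p}$ and $\gamma:=\frac p\eps(\EE|Y|^p)^{1/p}$. The reflection $\tau\mapsto\bar\tau$ preserves the law of $\tau$, fixes $X$ and reverses $Y$. For $p\leq2$ and vectors $\xi,\eta$, concavity gives
$$
\tfrac12\big(|\xi+\eta|^p+|\xi-\eta|^p\big)\leq(|\xi|^2+|\eta|^2)^{p/2}\leq|\xi|^p+|\eta|^p .
$$
By \eqref{polar}, both $\|vu\|_p$ and $\|\nabla|u|\|_p$ are at most $y$. So \eqref{comp}, \eqref{newA} and Minkowski's inequality yield $a^p\leq(\alpha a+(1+\alpha)y)^p+\gamma^py^p$. Hence
$$
a\leq T(a)+(1+\alpha)y,\qquad T(s):=(\alpha^ps^p+\gamma^py^p)^{1/p}.
$$
For small $\eps$ we have $\alpha\leq\frac34$. The map $T$ is $\alpha$-Lipschitz and fixes $\gamma y(1-\alpha^p)^{-1/p}$. Therefore
$$
a\leq\Big(\frac{\gamma}{(1-\alpha^p)^{1/p}}+\frac{1+\alpha}{1-\alpha}\Big)y .
$$
By \eqref{moments} the bracket equals $p/\eps+O(1)$, which proves \eqref{goal}. \qed

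\begin{proof}[\bf Proof of Corollary \ref{cor1}]
We have $\nabla_A(gu)=g(\nabla u+iA^gu)$. So \eqref{split} follows from the triangle inequality and \eqref{main} applied to $gu$. Since $g\,\CC=\CC$, it remains to check that $\CC$ is dense in $\{u\in W_0^{1,p}:|A^g|u\in L^p\}$. It suffices to approximate $u\geq0$. If real $u_j\in C_c^\infty(\Omega)$ tend to $u$ in $W^{1,p}$ and a.e., then $\min\{(u_j)_+,u\}\in\CC$ tend to $u$ in $W^{1,p}$ and, by dominated convergence, in $L^p(|A^g|^p\dx)$.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}
We use Section~\ref{sec2} with $E=\cc^k$, $G=U(k)$ and the given $\varphi$ and $b$. Then $q<2k=m$. We abbreviate $\mathcal E_{\nabla_A}$ to $\mathcal E_A$ and regard $\cc$ as a subspace of $\cc^k$.

\smallskip
\textit{Step 1. Ground state representation.} We show that
\begin{equation}\label{gsr}
Q_{A,V}[\varphi v]\asymp\mathcal E_A[v],\qquad\forall v\in\CC(\Omega;\cc^k).
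\end{equation}
This is the magnetic version of the simplified energy of \cite{PTT}. Let $\xi:=v\otimes\nabla\varphi/\varphi$ and $\eta:=\nabla_Av$. With the real scalar product,
$$
\varphi^p\big(|\xi|^p+p|\xi|^{p-2}\xi\cdot\eta\big)=|\nabla\varphi|^{p-2}\nabla\varphi\cdot\nabla(\varphi|v|^p).
$$
Testing \eqref{possol} with $\varphi|v|^p$ therefore gives
$$
Q_{A,V}[\varphi v]=\int_\Omega\varphi^p\big(|\xi+\eta|^p-|\xi|^p-p|\xi|^{p-2}\xi\cdot\eta\big)\dx .
$$
The bracket is $\asymp|\eta|^2(|\xi|+|\eta|)^{p-2}$ by \cite[proof of Lemma~2.2]{PTT}. The constants do not depend on the dimension, since only two vectors are involved. This expression is in turn $\asymp(|\xi|^2+|\eta|^2)^{p/2}-|\xi|^p$. As $|\xi|=b|v|$ and $\eta=0$ a.e.\ on $\{v=0\}$, we obtain \eqref{gsr}.

\smallskip
\textit{Step 2. Proof of \eqref{equiv}.}
Let $g$ be given by Proposition~\ref{key}(ii), and write $u=\varphi v\in\CC$. Put
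$$
J:=\int_\Omega W|u|^p\dx=\int_\Omega f(|\nabla_Ag|)\,|v|^p\dx .
$$
Inequality \eqref{keyineq}, applied to $v$ and to $gv$, gives $J\leq H\mathcal E_A[v]$ and $J\leq H\mathcal E_A[gv]$. Next,
$$
\nabla(\bar gv)=\bar g\otimes\nabla_Av+v\,\overline{\nabla_Ag},\qquad\nabla_A(gv)=g\otimes\nabla v+v\,\nabla_Ag .
$$
In each identity the norm of any term is at most the sum of the norms of the other two. By \eqref{fprop},
$$
\mathcal E_0[\bar gv]+J\asymp\mathcal E_A[v]+J\asymp\mathcal E_A[v],\qquad
\mathcal E_0[v]+J\asymp\mathcal E_A[gv]+J\asymp\mathcal E_A[gv].
$$
Now \eqref{equiv} follows from \eqref{gsr}, used with the potentials $A$ and $0$.

\smallskip
\textit{Step 3. The best constants.}
Since $Q_{0,V+W}[\bar gu]\geq Q_{0,V+W}[|u|]$, the first relation in \eqref{equiv} gives $c'\leq C(p)c$.

For the converse, let $w=\varphi v\in\CC(\Omega;\cc^k)$. Let $\omega$ be uniformly distributed on the unit sphere of $\cc^k$, and put $w_\omega:=\sum_j\bar\omega_jw_j=\varphi v_\omega$ and $\kappa:=|v_\omega|/|v|\leq1$. As $|\nabla_Av_\omega|\leq|\nabla_Av|$, \eqref{fprop} gives
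$$
|v_\omega|^pf\Big(\frac{|\nabla_Av_\omega|}{|v_\omega|}\Big)\leq\kappa^{p-q}\,|v|^pf\Big(\frac{|\nabla_Av|}{|v|}\Big)\qquad\text{where }v_\omega\neq0.
$$
The variable $\kappa$ has the law of $|\omega_1|$ and $0\leq q-p<1$, so $\EE_\omega\kappa^{p-q}\leq C(p)$. By \eqref{gsr}, $\EE_\omega Q_{A,V}[w_\omega]\leq C(p)Q_{A,V}[w]$. Also $|w|=\EE_\omega|w_\omega|/\EE_\omega|\omega_1|$. The inequalities of Minkowski and Jensen now yield
$$
c\,\|w\|_{L^r(\rho)}^p\leq C(p)\,c\,\EE_\omega\|w_\omega\|^p_{L^r(\rho)}\leq C(p)\,Q_{A,V}[w].
$$
Taking $w=gu$ and using the second relation in \eqref{equiv}, we get $c\leq C(p)c'$. Finally, for $\rho=W$ and $r=p$ we have $c'\geq1$, because $Q_{0,V}\geq0$. \qed

\subsection{Proof of Theorem \ref{th3}}
Since $D(gu)=g\nabla u+\sum_j(Dg_j)u_j$, it suffices to find $g$ with
\begin{equation}\label{cols}
\sum_{j=1}^n\big\||Dg_j|\,u_j\big\|_p\leq C(p,n)\|D(gu)\|_p .
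\end{equation}
We argue by induction on $n$. Proposition~\ref{key}, with $E=\kk^n$ and $f(s)=s^p$, provides a section $g_1$ such that
\begin{equation}\label{first}
\big\||Dg_1|\,w\big\|_p\leq K\|Dw\|_p,\qquad\forall w\in\CC(\Omega;\kk^n),
\end{equation}
where $K$ depends only on $p$ and $\kk$. This settles $n=1$.

For $n>1$ we first complete $g_1$ to a frame. Suppose that $g_1,\dots,g_j\in W^{1,p}_\loc$ are orthonormal over $\kk$, with $j<n$. Let $P(x)$ project onto the orthogonal complement of their span. Its real rank is constant and exceeds $p$, so $\int_{|e|<1}|P(x)e|^{-p}\,\mathrm de$ is a finite constant. By Fubini's theorem, for almost every $e$ in the unit ball of $\kk^n$ we have $Pe\neq0$ a.e.\ and $|\nabla P|/|Pe|\in L^p_\loc$. By Lemma~\ref{lemnorm} we may take $g_{j+1}:=Pe/|Pe|$.

We thus have a unitary $g\in W^{1,p}_\loc$ with first column $g_1$. The matrices $g^*Dg$ are skew-Hermitian and locally $p$-integrable. Write
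$$
g^*Dg=\begin{pmatrix}\alpha&-\beta^*\\ \beta&\cA'\end{pmatrix},\qquad u=\begin{pmatrix}u_1\\u'\end{pmatrix}.
$$
Apply the induction hypothesis to $\cA'$, obtaining $g'$, and replace $g$ by $g\,\mathrm{diag}(1,g')$. The column $g_1$ is unchanged. Keeping the same notation for the blocks, the columns $\cA'_{(j)}$ of the new $\cA'$ satisfy
$$
\sum_{j\geq2}\big\||\cA'_{(j)}|\,u_j\big\|_p\leq C(p,n-1)\|\nabla u'+\cA'u'\|_p .
$$
The last $n-1$ components of $g^*D(gu)$ are $\nabla u'+\cA'u'+\beta u_1$, and $|\beta|\leq|Dg_1|$. So \eqref{first} gives $\|\nabla u'+\cA'u'\|_p\leq(1+K)\|D(gu)\|_p$. Since $|Dg_j|\leq|\cA'_{(j)}|+|Dg_1|$ for $j\geq2$, another use of \eqref{first} proves \eqref{cols}. \qed

\subsection{Proof of Theorem \ref{th4}}
Identify $(u_1,u_2)\in\cc^2$ with $u_1+\mathbf ju_2\in\hh$. Then $\nabla_A\oplus\nabla_{-A}$ becomes $Du=\nabla u+A\mathbf iu$, and $SU(2)$ acts by left multiplication by unit quaternions. Let $p=2$ and $f(s)=s^2$. We show that \eqref{keyineq} holds with $H=9$ by averaging the second variation, as is done for harmonic maps in \cite{SU}.

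Let $g$ be minimising on $U$. Conjugating $D$ by $g$, we may assume that $g=1$ and $D=\nabla+\cA$, where the $\cA_j$ are imaginary quaternions. By right invariance, every constant unit quaternion $e$ is minimising. Let $\xi\in\CC(U;\hh)$ be orthogonal to $e$ in $\rr^4$. The coefficient of $t^2$ in the energy of $(e+t\xi)/|e+t\xi|$ is non-negative, that is,
$$
0\leq\int_U\big(|D\xi|^2-|\cA|^2|\xi|^2\big)\dx=\|\nabla\xi\|_2^2+2(\nabla\xi,\cA\xi).
$$
Take $\xi=P_{e^\perp}u$ and sum over $e\in\{1,\mathbf i,\mathbf j,\mathbf k\}$. We have $\sum_eP_{e^\perp}=3I$, and $\sum_eP_{e^\perp}SP_{e^\perp}=2S$ for every skew-symmetric $S$. Using $\nabla u=Du-\cA u$, we get
$$
0\leq3\|\nabla u\|_2^2+4(\nabla u,\cA u)=4\|Du\|_2^2-\|Du+\cA u\|_2^2 .
$$
Hence $\|\cA u\|_2\leq3\|Du\|_2$, as claimed.

Now let $g$ be given by Proposition~\ref{key}(ii), and put $W:=|Dg|^2$. For $u\in\CC(\Omega;\hh)$ we have $D(gu)=g\nabla u+(Dg)u$. Thus $\|W^{1/2}u\|_2\leq3\|D(gu)\|_2$ and $\|\nabla u\|_2\leq4\|D(gu)\|_2$, whence
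$$
\tfrac1{25}Q_{0,W}[u]\leq\|D(gu)\|_2^2\leq2Q_{0,W}[u].
$$
The space $\CC(\Omega;\hh)$ is a core for both forms and is preserved by $g$, so the form inequality follows. Complex conjugation intertwines $-\Delta_A$ and $-\Delta_{-A}$. Each min--max value therefore occurs twice on both sides, which gives the last assertion. \qed

\section{Homogeneous magnetic fields}\label{sec4}

In this section $\Omega=\rr^d$, $A$ is linear, and $B_R$ is the ball of radius $R$ about the origin. For a fixed $\chi\in C_c^\infty(\rr^d)$, the energy of $\chi(x-y)e^{-iA(y)\cdot x}$ does not depend on $y$. Hence every Hardy weight $\rho$ for $h_{A,p}$ has uniformly bounded integrals over unit balls, and
\begin{equation}\label{growth}
\int_{B_R}\rho\dx=O(R^d),\qquad R\to\infty.
\end{equation}

\subsection{Proof of Proposition \ref{obstr}}
Suppose that $g$ exists, and consider the $1$-form $\alpha:=A+\im\sum_j\bar g_j\,dg_j$. It satisfies $|\alpha|\leq|\nabla_Ag|$. Since $g\in W^{1,2}_\loc$, in the sense of distributions
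$$
d\alpha=B+\Theta,\qquad\Theta:=\im\sum_jd\bar g_j\wedge dg_j .
$$
Because $|g|=1$, the form $\Theta$ is unchanged if $dg$ is replaced by its component orthogonal to $\cc g$. This component is also that of $\nabla_Ag$, and it takes values in a space of real dimension $2k-2$. Thus $|\Theta|\leq C|\nabla_Ag|^2$ and $\Theta^k=0$.

We have $\alpha\in L^{2k}_\loc$ and $d\alpha\in L^k_\loc$. By mollification, $(d\alpha)^j=d(\alpha\wedge(d\alpha)^{j-1})$ for $1\leq j\leq k$. Expanding $(d\alpha-B)^k=0$, we find
$$
B^k=d\Gamma,\qquad|\Gamma|\leq C(1+|\nabla_Ag|)^{2k-1}\leq C'(1+|\nabla_Ag|^p).
$$
Take the wedge product with $\chi(x/R)\,dx_{2k+1}\wedge\dots\wedge dx_d$, where $0\leq\chi\in C_c^\infty(B_1)$ is non-zero, and integrate. The left-hand side is a positive multiple of $R^d$. After an integration by parts, the right-hand side is $O(R^{d-1})$ by \eqref{growth}. This is a contradiction. \qed

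\subsection{Proof of Theorem \ref{th1}(ii)}
Assume that $\|A^gu\|_p\leq K\|\nabla_Au\|_p$ for some gauge $g$ and all $u\in\CC$. Put $a:=(2-p)/p$. We must show that $Ka\geq1$. The gauge has to contain vortices, and we concentrate a test function on them. They need not be isolated, so we use the ball construction of Jerrard and Sandier \cite{J,Sa}; see \cite{VV} for its use with $p$-energies.

\smallskip
\textit{Step 1. Circles of non-zero degree.}
For almost every $r$, the restriction of $g$ to $\partial B_r$ is of class $W^{1,p}$, and
$$
\oint_{\partial B_r}A^g=\pi r^2+2\pi\deg(g,\partial B_r).
$$
If almost all these degrees vanished, we would have $\int_{B_R}|A^g|\dx\geq\pi R^3/3$, contrary to \eqref{growth}. So for some $R$ the degree is non-zero on a set $T\subset(0,R)$ of positive measure.

By \cite[Thm.~4]{BZ}, since $p<2$, there are maps $g_n:B_{R+2}\to S^1$, smooth outside finite sets $\Sigma_n$, with $g_n\to g$ in $W^{1,p}(B_{R+2})$. Along a subsequence the convergence holds in $W^{1,p}$, hence uniformly, on almost every circle $\partial B_r$. For large $n$, the set $T_n$ of radii $r<R$ with $\deg(g_n,\partial B_r)\neq0$ therefore has measure greater than $|T|/2$. Fix such an $n$, and numbers $0<s<\ell<\min\{|T|/4,1/2\}$.

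\smallskip
\textit{Step 2. The ball construction.}
We maintain a finite family of disjoint closed discs covering $\Sigma_n$, starting from the points of $\Sigma_n$ as discs of radius zero. The degree of a disc is that of $g_n$ on slightly larger concentric circles.

While the sum of the radii is less than $\ell$, some circle $\partial B_r$ with $r\in T_n$ misses all discs. Hence some disc inside it has non-zero degree. Expand this disc concentrically until it touches another disc or the sum of the radii reaches $\ell$. Then, as long as two discs intersect, replace them by a disc containing both whose radius is the sum of their radii. Each merger reduces the number of discs, so after finitely many steps the sum of the radii equals $\ell$. Discs of positive radius meet $B_R$ and hence stay in $B_{R+1}$.

The expansions sweep out disjoint open annuli $\cR=\{r_-<|x-c_\cR|<r_+\}$. On each of their concentric circles $g_n$ is smooth and has non-zero degree.

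\smallskip
\textit{Step 3. The test function.}
Let $\omega(r):=\max\{r,s\}^{-a}$. Start with $\psi=1$. At each expansion, multiply $\psi$ by the Lipschitz function equal to $\omega(r_-)/\omega(r_+)$ on the old disc, to $\omega(|x-c_\cR|)/\omega(r_+)$ on $\cR$, and to $1$ elsewhere. At every stage $\psi=1$ outside the discs, and $1\leq\psi\leq\omega(0)/\omega(r)$ on a disc of radius $r$. For a disc $\mathcal B$ of the current family put
$$
I(\mathcal B):=\sum_{\cR\subset\mathcal B}\int_\cR\frac{\psi^p}{|x-c_\cR|^p}\dx .
$$
We claim that, if $\mathcal B$ has radius $r$,
\begin{equation}\label{inv}
I(\mathcal B)\geq\Lambda(r):=2\pi r^{2-p}\Big(1+(p-1)\log_+\frac rs\Big).
\end{equation}
This holds initially. The function $\Lambda(r)/r$ is non-increasing, so $\Lambda$ is subadditive and mergers preserve \eqref{inv}. An expansion increases $\omega(r)^pI(\mathcal B)$ by $2\pi\int_{r_-}^{r_+}\omega^pr^{1-p}\,\mathrm dr$ and does not affect the other discs. On both $(0,s)$ and $(s,\infty)$ we have $(\omega^p\Lambda)'\leq2\pi\omega^pr^{1-p}$. So expansions preserve \eqref{inv} too.

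Let $I$ be the sum of $I(\mathcal B)$ over the final family. It is finite because $p<2$. The final $\psi$ satisfies $1\leq\psi\leq(\ell/s)^a$ and
\begin{equation}\label{psi}
\Lambda(\ell)\leq I\leq\int_{B_{R+1}}|\nabla g_n|^p\psi^p\dx,\qquad
\|\nabla\psi\|_p\leq aI^{1/p},\qquad\|\psi-1\|_p\leq2\ell\|\nabla\psi\|_p .
\end{equation}
The first bound follows from \eqref{inv} and subadditivity. The second holds because $|\nabla g_n|$ has mean at least $1/r$ on a circle of radius $r$ and non-zero degree. The third follows from $|\omega'|\leq a\omega/r$, and the last is Poincar\'e's inequality on each disc.

\smallskip
\textit{Step 4. Conclusion.}
Fix $\chi\in C_c^\infty(B_{R+2})$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_{R+1}$. Given $s$ and $\ell$, choose $n$ so large that $(\ell/s)^a\|\nabla g_n-\nabla g\|_{L^p(B_{R+2})}\leq1$. Apply the assumed inequality to $u=\chi\psi$. Since $|\nabla g|\leq|A^g|+|A|$, \eqref{psi} gives
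\begin{align*}
I^{1/p}&\leq1+\|Au\|_p+K\|\nabla_Au\|_p\\
&\leq K\|\nabla\psi\|_p+C_1\big(1+\|\psi-1\|_p\big)\leq(K+2C_1\ell)\,aI^{1/p}+C_1,
\end{align*}
with $C_1$ independent of $s$, $\ell$ and $n$. As $s\to0$ we have $I\geq\Lambda(\ell)\to\infty$, so $(K+2C_1\ell)a\geq1$. Letting $\ell\to0$, we obtain $K\geq p/(2-p)$. \qed

\end{document}
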